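\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\Var{\mathbf{Var}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\HS{\mathrm{HS}}
\newcommand\eps{\varepsilon}
\newcommand\si{\sigma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\mc{\mathcal}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
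\renewcommand\d{\,\mathrm d}

\begin{document}

\title[Rigidity of the three-dimensional Anderson Hamiltonian]
{Spectral rigidity of the three-dimensional Anderson Hamiltonian on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of the renormalized operator $-\Delta+V+\si\xi$ on the round three-sphere, where $\xi$ is a white noise, is number rigid for every disorder strength $\si>0$ and every $V\in L^2$. Three is the largest dimension in which white noise is subcritical, and the semigroup method used in dimension one fails there, because the variance of the heat trace diverges. Nor is the result explained by the gaps between spectral clusters, which we show close when $\si^2\geq8$.

The proof rests on a cancellation. We find a linear combination of four smoothed eigenvalue counting functions in which all divergent terms of the Wiener chaos expansion disappear. The main tool is a pointwise high-energy estimate on the Green function, which also yields a self-contained construction of the operator.
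\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the unit sphere of $\mathbb R^4$, let $V\in L^2(S)$ be a real deterministic potential, and let $\xi$ be a Gaussian white noise on $S$. This paper concerns the eigenvalue point process of the Anderson Hamiltonian
\begin{equation}\label{eq:H}
\hat{\mc H}:=-\Delta+V+\si\xi+\infty,\qquad\si>0,
\end{equation}
where $+\infty$ stands for a divergent renormalization constant (see Section \ref{sec:operator}).

\subsection{Schr\"odinger Operators with White Noise}

White noise is a subcritical perturbation of the Laplacian in dimensions $d\leq3$. For $d=1$ the operator is defined by its quadratic form. For $d=2$ it needs a renormalization, carried out in \cite{AC} on the torus and in \cite{Mou} on surfaces. For $d=3$ it was constructed on tori and Euclidean domains in \cite{GUZ,Lab,MvZ}.

Dimension three also stands out at high energy. At energy $k^2$, the mean free path in white noise is of order $\si^{-2}k^{3-d}$. On a compact space of dimension one or two, a fast particle therefore crosses the space many times before it scatters. In dimension three it does not, and the noise remains a non-perturbative effect as $k\to\infty$.

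\subsection{Spatial Conditioning and Number Rigidity}

Following Ghosh and Peres \cite{GP}, a point process is called \emph{number rigid} if one can tell how many points lie in any bounded set by looking only at the points outside it. Bufetov \cite{Buf} proved this for the Airy-$2$ process using its determinantal structure. Gaudreau Lamarre, Ghosal and Liao \cite{GGL} began the study of rigidity for general random Schr\"odinger operators. They showed in particular that the spectrum on a bounded interval is always rigid, by proving that $\Var[\Tr\mathrm e^{-t\hat{\mc H}}]\to0$ as $t\to0$, and they proposed the extension to higher dimensions.

Their semigroup method has since been applied to discrete operators \cite{GGL2}, to the stochastic Airy operator \cite{GGLL}, and to its matrix-valued version \cite{GL}. In dimension two the variance of the heat trace no longer vanishes; see \cite{DGL,GLP}. In dimension three the heat trace does not even have finite moments (see \cite{Lab} and the discussion in \cite[Section 1.2]{DGL}). We know of no earlier rigidity theorem for white noise in dimension three.

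\subsection{Outline of Results and Method of Proof}

Our main result is the following; the precise version is Theorem \ref{thm:main}.

\begin{theorem}[Informal Statement]
For every $\si>0$ and every $V\in L^2(S)$, the spectrum of \eqref{eq:H} is number rigid. The number of eigenvalues in a bounded set is recovered from the remaining ones by a formula that does not depend on $V$.
\end{theorem}

The proof has four steps.

\noindent{\bf (i)} We compare the Green function of $\hat{\mc H}$ with that of the Laplacian at a complex wave number $\ka=k+\mathrm i\eta$, where $\eta$ is a large constant and $k\to\infty$. The estimates are pointwise and lose no logarithmic factor in the fluctuations (Proposition \ref{prop:green}).

\noindent{\bf (ii)} Each such $\ka$ defines a smoothed eigenvalue counting function. The first three Wiener chaoses of this function diverge, and the divergences come from the singularities of the Green function at coinciding and at antipodal points. When $k$ is a half-integer, they depend on $\eta$ only through the factors $\tanh\pi\eta$ and $\tanh^3\pi\eta$.

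\noindent{\bf (iii)} We combine four values of $\eta$, with weights that add up to one, so that these factors cancel. This gives test functions that tend to $1$ and whose linear statistics have bounded variance.

\noindent{\bf (iv)} We show that the centered statistics converge weakly to zero. The delicate term is the second chaos, which is governed by a Riccati equation with asymptotically real initial value. Averaging over $k$ then gives rigidity.

\subsection{Comparison with Previous Results and Future Work}

The passage from linear statistics to rigidity is due to \cite{GP}. Averaging nearly uncorrelated statistics of bounded variance is also a known device \cite{GGLL,GP,HS}. The pathwise criterion of \cite{Dj} avoids variances, but it requires the total displacement of the first $n$ eigenvalues to be small compared with the $n$th one. In dimension three, even a constant shift violates this.

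Step (i) combines a self-consistent equation with Gaussian concentration and $L^p\to L^q$ resolvent bounds. We take this combination from the work of Black, Drogin and Hern\'andez \cite{BDH} on the lattice Anderson model. The idea of controlling a singular model through the Poincar\'e inequality, and renormalizing only its mean, comes from \cite{LOTT}. The existence of $\hat{\mc H}$ is no surprise in view of \cite{GUZ,Lab}; we prove it because we need it on the sphere and with a rate of convergence. The main new ingredient is the cancellation in steps (ii)--(iv).

This cancellation uses the refocusing of all geodesics on the sphere, and we prove nothing about other three-dimensional spaces. We expect the answer to depend on the geometry; see Section \ref{sec:optimality}.

\subsection*{Organization of Paper}

Section \ref{sec:setup} states the results. Section \ref{sec:green} proves the Green function estimates, and Section \ref{sec:variance} proves the variance bound and the main theorem. Section \ref{sec:construction}, which depends only on Section \ref{sec:green}, constructs the operator. Section \ref{sec:gaps} treats the closing of gaps and the heat trace. Elementary kernel bounds and standard Gaussian facts are collected in Appendix \ref{sec:appendix}.

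\section{Setup and Main Results}\label{sec:setup}

\subsection{Number Rigidity}

For a point process $\La$ on $\mathbb R$, we write $\La(f):=\sum_{\la\in\La}f(\la)$ and $\La(A):=\La(\mathbf 1_A)$.

\begin{definition}[\cite{GP}]
$\La$ is {\bf number rigid} if, for every bounded Borel set $A$, the variable $\La(A)$ is almost surely equal to a measurable function of the restriction of $\La$ to $\mathbb R\setminus A$.
\end{definition}

\subsection{Noise}

We identify $S$ with the group of unit quaternions and give it the Riemannian volume, of total mass $2\pi^2$. Let $r=r(x,y)\in[0,\pi]$ be the geodesic distance, and set
\[w=w(x,y):=1/\sin r\geq1.\]
The white noise $\xi$ is the centered Gaussian process on $L^2(S;\mathbb R)$ with $\E[\xi(f)\xi(g)]=\int fg$.

Let $\rho=\rho_\eps$ be the operator that averages a function over balls of radius $\eps$. Then $\xi_\eps:=\rho\xi$ is a continuous Gaussian field. Its covariance $\ga$ is the kernel of $\rho^2$, and satisfies
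\[0\leq\ga\leq C\eps^{-3}\mathbf 1_{\{r\leq2\eps\}},\qquad\int\ga(x,y)\d y=1.\]

\begin{notation}
We write $\|\cdot\|_p$ for $L^p$ norms in the space variables and $|X|_p:=\E[|X|^p]^{1/p}$ for moments. Operators are identified with their kernels, and $K_x:=K(x,\cdot)$. The operator norm is $\|K\|$, the Hilbert--Schmidt norm is $\|K\|_\HS$, and $\|K\|_*:=\E[\|K\|_\HS^2]^{1/2}$. The pointwise product of two kernels is $K\circ K'$.
\end{notation}

\subsection{Operator and Eigenvalue Point Process}\label{sec:operator}

The operator $L:=1-\Delta$ has eigenvalues $n^2$ with multiplicity $n^2$, for $n\geq1$. For $b\in\mathbb C$, let
\[H_{\eps,b}:=L+\si\xi_\eps+\si^2\mathfrak c_\eps+b,\qquad\mathfrak c_\eps:=\frac1{4\pi}\int\ga(x,y)w(x,y)\d y\asymp\eps^{-1}.\]
Throughout the paper, $\eps_k:=k^{-2000}$. We make no attempt to optimize exponents.

\begin{proposition}\label{prop:operator}
For every $\si>0$, there are real constants $b_\eps=O(\log^2\eps)$ and a random self-adjoint operator $H$ on $L^2(S)$, with Hilbert--Schmidt resolvent, such that $H_\eps:=H_{\eps,b_\eps}$ satisfies
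\begin{equation}\label{eq:rate}
\|(H_\eps-\mathrm i)^{-1}-(H-\mathrm i)^{-1}\|_*\leq C\eps^{1/160}
\end{equation}
for small $\eps$. Almost surely, $H$ is bounded below, and for all large $k\in\frac12\mathbb N$,
\begin{equation}\label{eq:as}
H_{\eps_k}\geq-2k^2\qquad\text{and}\qquad\|(H_{\eps_k}-\mathrm i)^{-1}-(H-\mathrm i)^{-1}\|_\HS\leq k^{-10}.
\end{equation}
\end{proposition}

By the Cameron--Martin theorem, the laws of $\xi+V/\si$ and $\xi$ are equivalent. We may therefore define $\hat{\mc H}$ as the operator $H$ evaluated at $\xi+V/\si$. It is the norm resolvent limit in probability of $H_\eps+\rho V$, and it equals $H+V$ when $V$ is bounded. We denote by $\La$ its eigenvalue point process, counted with multiplicity. Adding a constant to $b_\eps$ only translates $\La$, which does not affect rigidity.

\subsection{Smoothed Counting Functions}

For $\Im z>0$, let
\[\phi_z(\la):=-\tfrac1\pi\Im\log(\la-z),\qquad\la\in\mathbb R.\]
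This function decreases from $1$ to $0$, in a step of width $\Im z$ located at $\Re z$. We parametrize $z$ by a wave number $\ka$ with $\Im\ka>0$:
\begin{equation}\label{eq:z}
z(\ka):=\ka^2+\frac{\si^2}{4\pi}\,\ka\cot\pi\ka.
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every $\si>0$ and every real $V\in L^2(S)$, the spectrum of $\hat{\mc H}$ is number rigid. More precisely, there are smooth functions $F_m$ and constants $d_m$, depending only on $\si$, such that almost surely
\begin{equation}\label{eq:decode}
\La(A)=\lim_{m\to\infty}\big(d_m-\La(F_m\mathbf 1_{\mathbb R\setminus A})\big)
\end{equation}
for all Borel sets $A\subset\mathbb R$ that are bounded above.
\end{theorem}

We deduce this from the following estimate.

\begin{theorem}\label{thm:variance}
Let $\si>0$. There are $\eta_1,\ldots,\eta_4>0$, and real coefficients $a_j=a_j(k)$ that stay bounded as $k\to\infty$ in $\mathbb N+\frac12$, with the following properties. Set
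\[z_j:=z(k+\mathrm i\eta_j),\qquad f_k:=\sum_{j=1}^4a_j\phi_{z_j},\qquad Y_k:=\Tr f_k(H_{\eps_k}).\]
Then $\Im z_j\asymp k$, $\sum_ja_j=1$ and $\sum_ja_j\Im z_j=0$. Moreover, $\Var[Y_k]=O(1)$, and $Y_k-\E[Y_k]\to0$ weakly in $L^2(\PP)$.
\end{theorem}

\subsection{Questions of Optimality}\label{sec:optimality}

\subsubsection{Two Obstructions}

Under a bounded potential, the spectrum of a sphere stays in clusters \cite{Wei}. These have known cardinalities and are separated by gaps of order $k$ near energy $k^2$, so rigidity is immediate. The next result shows that neither this mechanism nor the one of \cite{GGL} can give Theorem \ref{thm:main}.

\begin{proposition}\label{prop:gaps}
Let $V=0$.
\begin{enumerate}
\item If $\si^2\geq8$, then almost surely, for all real $s<s'$,
\[\liminf_{k\to\infty,\ k\in\mathbb N}k^{-2}\La\big([k^2+sk,k^2+s'k]\big)>0.\]
\item For every $\si>0$ there is $c>0$ such that $\Var[\Tr\mathrm e^{-tH}]\in[c/t,\infty]$ for all small $t$.
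\end{enumerate}
\end{proposition}

\subsubsection{Some Open Problems}

On a flat torus, the quantity that plays the role of $\tanh\pi\eta$ tends to $1$ at high energy for every $\eta$, and our cancellation is unavailable. Formal second order perturbation theory then suggests that the counting function has a component that behaves like a Brownian motion in $k$. This heuristic leads us to the following.

\begin{conjecture}
The spectrum of the Anderson Hamiltonian on a flat three-dimensional torus is not number rigid.
\end{conjecture}

\begin{problem}
Does Theorem \ref{thm:main} hold on every three-manifold all of whose geodesics are closed?
\end{problem}

\section{Green Function Estimates}\label{sec:green}

Fix $\si_0>0$. The constant $\eta_0\geq1$ below will be chosen large in terms of $\si_0$.

\begin{definition}
The parameters $(k,\ka,\si,\eps,b)$ are {\bf admissible} if, with $\eta:=\Im\ka$ and $z:=z(\ka)$,
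\begin{gather*}
0\leq\si\leq\si_0,\qquad k^{-2000}\leq\eps\leq k^{-20},\qquad|b|\leq\log^3k,\\
k/2\leq|\ka|\leq2k,\qquad\Re\ka\geq0,\qquad\eta\geq\eta_0,\qquad\min\{\Im\ka^2,\Im z\}\geq k^{1/10}.
\end{gather*}
\end{definition}

Admissibility is preserved when $(\si,b)$ is replaced by $(t\si,tb)$ with $t\in[0,1]$, since $z$ is affine in $\si^2$.

\begin{notation}
For admissible parameters, we write
\[G:=(H_{\eps,b}-z)^{-1},\qquad\Ga:=\E[G],\qquad M:=(L-\ka^2)^{-1},\]
and
\[N_x:=\|w_x^{-9/8}G_x\|_{24},\qquad N:=\sup_xN_x.\]
These three kernels are symmetric in $(x,y)$. By isotropy, $\Ga$ and all other expected kernels below are \emph{zonal}, that is, functions of $r$. A zonal kernel $K$ acts on the $n$th eigenspace of $L$ as a scalar $\hat K(n)$.

In this section, $C,c>0$ depend only on $\si_0$ and on the order $p$ of the moment being estimated. We always take $k$ large enough in terms of $\si_0$, $p$ and $\eta_0$.
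\end{notation}

\begin{proposition}\label{prop:green}
If $\eta_0$ is large enough, then for all admissible parameters and all $p\geq2$,
\begin{gather}
\PP[N\geq40\eta^{-1/8}]\leq\mathrm e^{-k^c},\qquad|N|_p\leq C\eta^{-1/8},\label{eq:N}\\
|G(x,y)-M(x,y)|_p\leq Cw^{1/2},\qquad|G(x,y)|_p\leq Cw,\label{eq:fluct}\\
|\Ga(x,y)-M(x,y)|\leq C\eta^{-1/2}k^{-c}+C(1+\eta^{-1}\log^3k)\min\{1,w/k\},\label{eq:mean}\\
\sup_n|\hat\Ga(n)/\hat M(n)-1|\leq Ck^{-c}.\label{eq:mult}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:green}}

We use a continuity argument in the strength of the noise.

\subsubsection{Step 1. Deterministic Bounds}

We have $\|G\|\leq2k^{-1/10}$. Write $H_{\eps,b}-z=L-\ka^2+W$, where $W$ is $\si\xi_\eps$ plus a constant of size $O(1/\eps)$. Then
\[U:=G-M=-MWG=M(WGW-W)M.\]
By \eqref{eq:Mreg}, the supremum and the $\frac12$-H\"older constant of the kernel $U$ are at most $Ck(1+\|W\|_\infty)^2$. In the integral defining $N_x$, substitute $y=xg$, and note that $M(x,xg)$ and $w(x,xg)$ do not depend on $x$. The same bound follows for $N$ and for the $\frac12$-H\"older constant of $x\mapsto N_x$. By Kolmogorov's criterion, $\big|\|W\|_\infty\big|_p\leq Ck^{C_0}$ with $C_0$ independent of $p$. We call these the \emph{crude bounds}.

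H\"older's inequality and \eqref{eq:conv} give
\begin{equation}\label{eq:holder}
\|G_x\|_{9/4}\leq N\|w_x^{9/8}\|_{72/29}\leq CN,\qquad
\|G_xG_y\|_2\leq N^2\|(w_xw_y)^{9/8}\|_{12/5}\leq CN^2w(x,y).
\end{equation}
In particular, $G$ maps $L^1$ to $L^2$ with norm at most $CN$. Interpolating with the bound on $\|G\|$, we obtain
\begin{equation}\label{eq:gain}
\|Gf\|_2\leq Ck^{-c}N^{8/9}\|f\|_{18/17}.
\end{equation}

The derivative of $G$ with respect to $\xi$ in the direction $v\in L^2$ is $D_vG=-\si G(\rho v)G$. Equivalently,
\begin{equation}\label{eq:DG}
DG(x,y)=-\si\rho(G_xG_y).
\end{equation}
Let $\|v\|_2\leq1$ and $h:=D_vG_x=-\si G\big((\rho v)G_x\big)$. By \eqref{eq:holder}, $|h|\leq CN^2w_x$. Since $\frac12+\frac49=\frac{17}{18}$, \eqref{eq:gain} gives $\|h\|_2\leq Ck^{-c}N^{17/9}$. Interpolating between these two bounds,
\begin{equation}\label{eq:lip}
\|w_x^{-9/8}D_vG_x\|_{24}\leq Ck^{-c}N(1+N).
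\end{equation}

\subsubsection{Step 2. Fluctuations}

Let $\delta:=20\eta^{-1/8}$, and assume $\eta_0$ is so large that $\delta\leq1$. Define
\[\Phi:=\max\Big\{\frac{\E[N\wedge2\delta]}\delta,\ \sup_{x,y}\frac{|\Ga-M|}{\min\{w,k\}^{1/4}}\Big\}.\]
In Steps 2 and 3 we prove the proposition \emph{under the assumption $\Phi\leq1$}.

By \eqref{eq:lip}, the truncated variable $N\wedge2\delta$ is $Ck^{-c}\delta$-Lipschitz under shifts of $\xi$ by elements of $L^2$. Its mean is at most $\delta$, so \eqref{eq:conc} gives $\PP[N\geq2\delta]\leq\mathrm e^{-k^c}$. Together with the crude bounds, this yields $|N|_p\leq3\delta$, which proves \eqref{eq:N}.

By the Poincar\'e inequality \eqref{eq:poincare}, \eqref{eq:DG} and \eqref{eq:holder},
\begin{equation}\label{eq:first}
|G(x,y)-\Ga(x,y)|_p\leq C\delta^2w.
\end{equation}
As $|M|\leq w$ and $\Phi\leq1$, it follows that $|G(x,y)|_p\leq Cw$ for every $p$. We feed this back into the Poincar\'e inequality:
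\[|G(x,y)-\Ga(x,y)|_p^2\leq C\int|G(x,u)|_{2p}^2\,|G(u,y)|_{2p}^2\d u\leq C\int w_x^2w_y^2\leq Cw(x,y).\]
Since $|\Ga-M|\leq w^{1/4}$, this proves \eqref{eq:fluct}.

\subsubsection{Step 3. The Mean}

Integration by parts \eqref{eq:ibp} gives $\E[\xi_\eps G]=-\si\E[(\ga\circ G)G]$. Let $G^s$ denote $G$ evaluated at the noise $\xi^s$ of \eqref{eq:cov}. Applying \eqref{eq:cov} to the two factors of $G$, we get
\[\E[(\ga\circ G)G]=(\ga\circ\Ga)\Ga+\si^2\E[KG],\]
where
\begin{equation}\label{eq:K}
K(x,y):=\int_0^1\!\!\iint\ga(x,x')\ga(y,y')\,G^s(x,y')G^s(y',x')G(x',y)\d x'\d y'\d s.
\end{equation}
Taking the expectation of $(H_{\eps,b}-z)G=1$ and using \eqref{eq:z}, we arrive at the exact equation
\begin{equation}\label{eq:dyson}
(L-\ka^2+\Sigma)\Ga=1+\si^4\E[KG],\qquad
\Sigma:=b+\si^2\Big(\mathfrak c_\eps-\frac{\ka\cot\pi\ka}{4\pi}-\ga\circ\Ga\Big).
\end{equation}

Let $\mu:=\sup|\Ga-M|$, so that $\mu\leq k^{1/4}$. By \eqref{eq:M},
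\[\int\ga_xM_x=\mathfrak c_\eps-\frac{\ka\cot\pi\ka}{4\pi}+O(k^2\eps),\]
which is the reason for the choice \eqref{eq:z}. Also $\|\ga_x\Ga_x\|_1\leq C/\eps$. Hence, by \eqref{eq:zonal},
\begin{equation}\label{eq:Sigma}
|\hat\Sigma(1)-b|\leq C(1+\mu),\qquad|\hat\Sigma(n)-\hat\Sigma(1)|\leq C\min\{\eps n^2,\eps^{-1}\}.
\end{equation}

Let $K_0$ be the deterministic kernel obtained by putting $M$ in place of all three Green functions in \eqref{eq:K}. We replace one factor at a time and use \eqref{eq:fluct} and \eqref{eq:triple}. This gives
\begin{equation}\label{eq:Kbounds}
|K(x,y)|_p+|K_0(x,y)|\leq C\min\{w,\eps^{-1}\}^3,\qquad|K(x,y)-K_0(x,y)|_p\leq Cw^{5/2}.
\end{equation}
In particular, $\|(K_0)_x\|_1\leq C\log k$. Put $E:=\si^4\E[(K-K_0)G]$. The row of $(K-K_0)G$ at $x$ is $G$ applied to $(K-K_0)_x$, and $w_x^{5/2}\in L^{18/17}$. So by \eqref{eq:gain},
\[\|E\|_\HS=\sqrt{2\pi^2}\,\|E_x\|_2\leq Ck^{-c}\,\E\big[N^{8/9}\|(K-K_0)_x\|_{18/17}\big]\leq Ck^{-c}.\]

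Write $m_n:=\hat M(n)$ and $s_n:=\hat\Sigma(n)-\si^4\hat K_0(n)$. Equation \eqref{eq:dyson} now reads
\[(1+s_nm_n)\hat\Ga(n)=m_n\big(1+\hat E(n)\big),\qquad|s_n|\leq C\big(\mu+\log^3k+\min\{\eps n^2,\eps^{-1}\}\big).\]
By \eqref{eq:mn}, $|s_nm_n|\leq Ck^{-3/4}$. This proves \eqref{eq:mult}, and shows that
\[|\hat\Ga(n)-m_n|\leq2|m_n||\hat E(n)|+2|s_n||m_n|^2.\]
We multiply by $|P_n(x,y)|$, where $P_n$ is the $n$th spectral projection of $L$, and sum over $n$. The first term contributes at most $2\|M\|_\HS\|E\|_\HS$. For the second, \eqref{eq:Pn} and \eqref{eq:mn} give
\[|P_n(x,y)||m_n|^2\leq C\min\{1,w/k\}\,|n-\ka|^{-2}.\]
Moreover, $\sum_n|n-\ka|^{-2}\leq C/\eta$ and $\sum_n|n-\ka|^{-2}\min\{\eps n^2,\eps^{-1}\}\leq C$. Therefore
\[|\Ga-M|\leq C\eta^{-1/2}k^{-c}+C\Big(1+\frac{\mu+\log^3k}\eta\Big)\min\{1,w/k\}.\]
If $\eta_0\geq2C$, taking the supremum gives $\mu\leq C(1+\eta^{-1}\log^3k)$, and \eqref{eq:mean} follows.

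\subsubsection{Step 4. Conclusion of Proof}

We claim that $\Phi\leq1$ implies $\Phi\leq\frac12$. For the second term in $\Phi$, this follows from \eqref{eq:mean}, because $\min\{1,w/k\}\leq k^{-1/4}\min\{w,k\}^{1/4}$.

For the first term, \eqref{eq:M} gives $w^{-9/8}|M|\leq r^{1/8}\mathrm e^{-\eta r}\leq\eta^{-1/8}$. With \eqref{eq:mean} and \eqref{eq:first}, we get
\[w^{-9/8}|G(x,y)|_{24}\leq\eta^{-1/8}+C\big(\eta^{-1/2}k^{-c}+k^{-1}\log^3k\big)+C\delta^2\leq3\eta^{-1/8}\]
if $\eta_0$ is large. Hence $\E[N_x]\leq\delta/4$. By \eqref{eq:lip} and \eqref{eq:poincare}, $|N_x-\E[N_x]|_p\leq Ck^{-c}\delta$, with $c$ independent of $p$. By the crude bounds, there is a set of polynomially many (in $k$) points $x$ on which the maximum of $N_x$ differs from $N$ by $o(\delta)$ in expectation. Choosing $p$ large, we conclude that $\E[N]\leq\delta/2$. This proves the claim.

Now keep $\ka$ and $\eps$ fixed, and replace $(\si,b)$ by $(t\si,tb)$. By the crude bounds and dominated convergence, $\Phi$ is continuous in $t\in[0,1]$. At $t=0$ we have $G=M$, so $\Phi\leq\frac12$. By the claim, $\Phi$ takes no value in $(\frac12,1]$. Thus $\Phi\leq\frac12$ at $t=1$, and Steps 2 and 3 apply.\qed

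\subsection{Continuity at the Scale of the Mollifier}

\begin{lemma}\label{lem:reg}
For admissible parameters and $g\in S$ with $r(1,g)\leq2\eps$,
\[\E\int\|G_{yg}-G_y\|_2^2\d y\leq C\eps.\]
\end{lemma}

\begin{proof}
The same bound for $M$ follows from \eqref{eq:Mreg}. Also $\|f(\cdot\,g)-f\|_2\leq r(1,g)\|\nabla f\|_2$ for every $f\in H^1(S)$. By the symmetry of $U$, it suffices to show that $\E\|\nabla U_x\|_2^2\leq C/\eps$.

From $(L-\ka^2)U_x=-WG_x$ we get
\[\|\nabla U_x\|_2^2\leq|\ka|^2\|U_x\|_2^2-\Re\int W\,\overline{U_x}\,G_x.\]
By \eqref{eq:fluct}, the first term and the constant part of $W$ contribute $O(1/\eps)$ in expectation. For the part $\si\xi_\eps$, we use \eqref{eq:ibp}, \eqref{eq:DG} and \eqref{eq:fluct} to get the bound
\[C\iint w(x,u)\,\ga(u,y)w(u,y)\,w(x,y)\d u\d y.\]
This is $O(1/\eps)$, because $w_x\in L^2$ and $\|\ga\circ w\|\leq C/\eps$ by Schur's test.
\end{proof}

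\section{Asymptotic Variance Estimates}\label{sec:variance}

We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:variance}, and then prove the latter.

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $V=0$. We have
\[f_k'(\la)=-\frac1\pi\sum_j\frac{a_j\Im z_j}{|\la-z_j|^2},\]
which is $O(1/k)$ everywhere. For $\la\geq4k^2$ we have $|\la-z_j|^{-2}=\la^{-2}+O(k^2\la^{-3})$. Since $\sum_ja_j\Im z_j=0$, it follows that
\begin{equation}\label{eq:decay}
|f_k'(\la)|\leq Ck^5(\la+3k^2)^{-3},\qquad\la\geq-2k^2.
\end{equation}
Almost surely, for large $k$, both $H$ and $H_{\eps_k}$ are at least $-2k^2$. Let $B$ and $B'$ be their resolvents at $-3k^2$. By \eqref{eq:as} and \eqref{eq:resolvent}, $\|B-B'\|_\HS\leq Ck^{-10}$, and $\|B\|_\HS$ stays bounded. By \eqref{eq:decay}, $f_k(\la)=\psi(1/(\la+3k^2))$ with $\psi(0)=0$ and $|\psi'(y)|\leq Ck^5y$. In particular $\La(|f_k|)<\infty$. The $\ell^2$ distance between the ordered eigenvalues of $B$ and $B'$ is at most $\|B-B'\|_\HS$, by the Hoffman--Wielandt inequality. So by Cauchy--Schwarz,
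\begin{equation}\label{eq:close}
|\La(f_k)-Y_k|\leq Ck^5\big(\|B\|_\HS+\|B'\|_\HS\big)\|B-B'\|_\HS\to0\qquad\text{almost surely.}
\end{equation}

By Theorem \ref{thm:variance} and the Banach--Saks theorem, there are $k_1<k_2<\cdots$ such that the Ces\`aro means of $Y_{k_i}-\E[Y_{k_i}]$ tend to zero in $L^2(\PP)$. Put
\[F_m:=\frac1m\sum_{i\leq m}f_{k_i},\qquad d_m:=\frac1m\sum_{i\leq m}\E[Y_{k_i}].\]
By \eqref{eq:close}, $\La(F_m)-d_m\to0$ in probability. After passing to a subsequence, this holds almost surely. Since $\sum_ja_j=1$ and $\Im z_j/\Re z_j\to0$, we have $F_m\to1$ uniformly on every set $A$ that is bounded above. Such a set contains finitely many eigenvalues, so $\La(F_m\mathbf 1_A)\to\La(A)$. This proves \eqref{eq:decode}.

A statement that holds for almost every $\xi$ also holds almost surely for $\xi+V/\si$. This proves the theorem for every $V\in L^2(S)$.\qed

\subsection{Proof of Theorem \ref{thm:variance}}

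From now on $k\in\mathbb N+\frac12$, $\eps=\eps_k$ and $b=b_\eps$. Constants may depend on the $\eta_j$.

\subsubsection{Step 1. Choice of the Coefficients}

Let $\ka=k+\mathrm i\eta$ with $\eta\geq\max\{\eta_0,\si^2\}$ fixed, and let $\tau:=\tanh\pi\eta$. Then $\cot\pi\ka=-\mathrm i\tau$ and
\[\Im z(\ka)=k\big(2\eta-\si^2\tau/4\pi\big)\geq k.\]
The parameters are thus admissible for large $k$, and $\|G\|\leq1/k$. Formula \eqref{eq:M} becomes
\begin{equation}\label{eq:Mhalf}
M=\frac w{4\pi}\cdot\frac{\cosh\eta(\pi-r)\,\cos kr+\mathrm i\sinh\eta(\pi-r)\,\sin kr}{\cosh\pi\eta}.
\end{equation}
The trace class operator $\Im G=(\Im z)G^*G$ has the continuous kernel $\Im G(x,y)$. By \eqref{eq:mean} and \eqref{eq:Mhalf},
\[\tilde\tau:=\frac{4\pi}k\,\E[\Im G(x,x)]=\tau+O(k^{-1}\log^3k),\]
and $\tilde\tau$ does not depend on $x$.

The four functions $1$, $2\eta-\si^2\tau/4\pi$, $\tau$ and $\tau^3$ of $\eta$ are linearly independent on every half-line. We fix $\eta_1,\ldots,\eta_4\geq\max\{\eta_0,\si^2\}$ at which their values form an invertible matrix. An index $j$ will refer to $\eta=\eta_j$. For large $k$, the linear system
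\begin{equation}\label{eq:system}
\sum_ja_j=1,\qquad\sum_ja_j\Im z_j=0,\qquad\sum_ja_j\tilde\tau_j=0,\qquad\sum_ja_j\tau_j^3=0
\end{equation}
has a unique solution, and this solution is bounded in $k$. It satisfies
\begin{equation}\label{eq:tau}
\sum_ja_j\tau_j=O(k^{-1}\log^3k).
\end{equation}

\subsubsection{Step 2. Technical Results}

By \eqref{eq:decay} and the min-max principle, $|Y_k|$ is bounded by a polynomial in $\|\xi_\eps\|_\infty$, so $Y_k\in L^2(\PP)$. First order perturbation theory gives
\[D_vY_k=-\frac\si\pi\sum_ja_j\int\Im G_j(x,x)\,\rho v(x)\d x.\]
Thus $\E[DY_k]=0$, by the third equation in \eqref{eq:system}. For $n\geq2$, the resolvent identity gives
\begin{equation}\label{eq:Dn}
D_v^nY_k=\frac{(-\si)^n(n-1)!}\pi\sum_ja_j\Im\Tr\big[((\rho v)G_j)^n\big].
\end{equation}
Up to a constant, $D^nY_k$ is therefore obtained by symmetrizing the function
\[\mc C_n(x_1,\ldots,x_n):=\sum_ja_j\Im\big[G_j(x_1,x_2)G_j(x_2,x_3)\cdots G_j(x_n,x_1)\big]\]
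and applying $\rho$ in each variable. Both operations are contractions of $L^2(S^n)$.

We need two lemmas, which are proved in Sections \ref{sec:cancel} and \ref{sec:ladder}.

\begin{lemma}\label{lem:cancel}
The functions $\E[\mc C_2]$ and $\E[\mc C_3]$ are bounded in $L^2(S^2)$ and $L^2(S^3)$ respectively, uniformly in $k$.
\end{lemma}

\begin{lemma}\label{lem:ladder}
For each fixed $j$ and $\ell$, the imaginary part of the eigenvalue of $\E[G_j\circ G_j]$ on the range of $P_\ell$ tends to zero as $k\to\infty$.
\end{lemma}

\subsubsection{Step 3. Conclusion of Proof}

By \eqref{eq:fluct} and \eqref{eq:conv},
\[\E\|\mc C_4\|_2^2\leq C\iint\Big(\int w_x^2w_y^2\Big)^2\d x\d y\leq C\iint w^2\leq C.\]
Combined with $\E[DY_k]=0$, Lemma \ref{lem:cancel} and \eqref{eq:iterated}, this gives $\Var[Y_k]=O(1)$.

For the weak convergence, it now suffices to show that $\E[D_v^nY_k]\to0$ for every $n\geq1$ and every real finite sum $v$ of spherical harmonics (see Appendix \ref{sec:gauss}). For $n=1$ this expectation is zero. For $n=2$ it tends to zero by \eqref{eq:Dn} and Lemma \ref{lem:ladder}. For $n\geq3$, the trace in \eqref{eq:Dn} is at most
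\[\|v\|_\infty^n\|G_j\|_\HS^2\|G_j\|^{n-2},\]
whose expectation is $O(1/k)$ by \eqref{eq:fluct}.\qed

\subsection{Cancellation of Divergences: Proof of Lemma \ref{lem:cancel}}\label{sec:cancel}

Call a pair of points \emph{near} if $r\leq\pi/2$, and \emph{far} otherwise. We freeze the hyperbolic functions in the numerator of \eqref{eq:Mhalf} at $r=0$ for near pairs, and at $r=\pi$ for far pairs. This gives $M=M^\circ+O(1)$, where
\[M^\circ:=\frac w{4\pi}\begin{cases}\cos kr+\mathrm i\tau\sin kr&\text{(near)}\\ \sqrt{1-\tau^2}\,\cos kr&\text{(far).}\end{cases}\]
For near pairs, we note that
\begin{equation}\label{eq:sin}
w|\sin kr|\leq C\min\{w,k\}\leq C(kw)^{1/2}.
\end{equation}

Consider $\mc C_2$. By \eqref{eq:mean}, $\Ga=M^\circ+O(w^{1/4})$. By \eqref{eq:fluct}, $\E|G-\Ga|^2\leq Cw$. Hence
\[\E[G(x,y)^2]=M^\circ(x,y)^2+O(w^{5/4}),\]
and $w^{5/4}\in L^2(S^2)$. The main term is
\[\sum_ja_j\Im M_j^\circ(x,y)^2=\Big(\sum_ja_j\tau_j\Big)\frac{w^2\sin2kr}{16\pi^2}\mathbf 1_{\{r\leq\pi/2\}}.\]
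The squared $L^2$ norm of the last factor is at most $C\int_0^\infty r^{-2}\sin^2(2kr)\d r\leq Ck$. By \eqref{eq:tau}, the main term tends to zero in $L^2$.

Consider $\mc C_3$. Let $w_1,w_2,w_3$ be the values of $w$ on the three sides of the triangle $(x_1,x_2,x_3)$, and set
\[\Theta:=w_1w_2w_3\big(w_1^{-1/2}+w_2^{-1/2}+w_3^{-1/2}\big).\]
By \eqref{eq:conv}, $\iiint w_1w_2^2w_3^2\leq C\iint w^2$, so $\Theta\in L^2(S^3)$. By \eqref{eq:fluct}, replacing each $G_j$ by $M_j^\circ$ changes $\E[\mc C_3]$ by $O(\Theta)$. It remains to bound
\[\mc C^\circ:=\sum_ja_j\Im\big[M_j^\circ(x_1,x_2)M_j^\circ(x_2,x_3)M_j^\circ(x_3,x_1)\big].\]

Suppose that the number of far sides is even. With no far side, the imaginary part in $\mc C^\circ$ is an odd cubic polynomial in $\tau_j$. With two far sides, it is a multiple of $(1-\tau_j^2)\tau_j$. In both cases it equals $\tau_jT+\tau_j^3T'$, where $T$ and $T'$ do not depend on $j$. Each term of $T$ contains a factor $w\sin kr$ from a near side, so $|T|\leq Ck^{1/2}\Theta$ by \eqref{eq:sin}. The terms with $T'$ cancel exactly, by the last equation in \eqref{eq:system}. By \eqref{eq:tau}, $|\mc C^\circ|\leq C\Theta$.

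Suppose that the number of far sides is odd. Then some $w_i\leq2$. Indeed, if all $w_i>2$, then $x_2$ is within $\pi/6$ of $\pm x_1$, and $x_3$ is within $\pi/6$ of $\pm x_2$. So $x_3$ is within $\pi/3$ of $x_1$ multiplied by the product of the two signs, and the number of far sides is even. It follows that $|\mc C^\circ|\leq Cw_1w_2w_3\leq C\Theta$ in this case too.\qed

\subsection{Low Modes of the Noise: Proof of Lemma \ref{lem:ladder}}\label{sec:ladder}

We drop the index $j$. Fix a real $v$ in the range of $P_\ell$ with $\|v\|_2=1$. For $s\in[0,1]$, let $\theta(s)$ be the eigenvalue of the zonal kernel $\E[G^s\circ G]$ on $v$. By \eqref{eq:fluct}, $|\theta(s)|\leq C$. We must show that $\Im\theta(1)\to0$.

Let $h_s$ be the kernel of the operator $G^svG$, and let $N^s$ be the variable $N$ for the noise $\xi^s$. Then $|h_s|\leq CNN^s$ and $\E[h_s(u,u)]=\theta(s)v(u)$. We apply \eqref{eq:cov} to $\E[G^s(x,y)G(x,y)]$ and integrate against $v(x)v(y)$. This gives
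\begin{equation}\label{eq:ladder}
\theta(s)=\theta(0)+\si^2\int_0^s\!\!\iint\ga(u,u')\,\E[h_t(u,u')^2]\d u\d u'\d t.
\end{equation}
We have $|h_t(u,ug)-h_t(u,u)|\leq CN^t\|G_{ug}-G_u\|_2$. So by Lemma \ref{lem:reg}, replacing $h_t(u,u')$ by $h_t(u,u)$ in \eqref{eq:ladder} costs $O(\eps^{1/2})$.

Next, $h_t(u,u)$ is concentrated. Its derivative through the factor $G$ is $-\si\rho(\psi G_u)$, where $\psi:=G(vG_u^t)$. We have $\|\psi\|_\infty\leq CNN^t$ and $\|\psi\|_2\leq CN^t/k$. Hence
\[\|\psi G_u\|_2\leq\|\psi\|_{18}\|G_u\|_{9/4}\leq Ck^{-1/9}N^{17/9}N^t.\]
The derivative through $G^t$ is bounded in the same way. The Poincar\'e inequality for the pair $(\xi,\xi')$ now gives
\[\E[h_t(u,u)^2]=\theta(t)^2v(u)^2+o(1),\]
uniformly in $t$ and $u$. Thus \eqref{eq:ladder} becomes the Riccati equation
\[\theta(s)=\theta(0)+\si^2\int_0^s\theta(t)^2\d t+o(1).\]
Since $|\Im(\theta^2)|\leq C|\Im\theta|$, Gr\"onwall's inequality reduces the lemma to showing that $\Im\theta(0)\to0$.

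The number $\theta(0)$ is an eigenvalue of $\Ga\circ\Ga$, and $\|\Ga_x-M_x\|_2\to0$ by \eqref{eq:mean}. By \eqref{eq:Mhalf} and \eqref{eq:Pn},
\[\Im\theta(0)=\frac1{8\pi\cosh^2\pi\eta}\int_0^\pi\sinh2\eta(\pi-r)\,\frac{\sin\ell r}{\ell\sin r}\,\sin2kr\d r+o(1).\]
This tends to zero by the Riemann--Lebesgue lemma.\qed

\section{Construction of the Operator}\label{sec:construction}

In this section we prove Proposition \ref{prop:operator}. Write $R_{\eps,b}:=(H_{\eps,b}-\mathrm i)^{-1}$. The main step compares two neighbouring mollification scales.

\begin{lemma}\label{lem:step}
Let $\eps$ be small, $k:=\eps^{-1/20}$ and $\eps'\in[\eps/2,\eps]$. For every real $b$ with $|b|\leq\frac12\log^3k$, there is a real $b'$ with $|b'-b|\leq C\log k$ such that
\[\|R_{\eps',b'}-R_{\eps,b}\|_*\leq Ck^{-1/8}\big(1+\|R_{\eps,b}\|_*\big).\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:operator}}

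Start from $b=0$ at a small dyadic scale, and apply Lemma \ref{lem:step} along $\eps=2^{-j}$. The resulting constants are $O(j^2)$, so the hypothesis on $b$ remains true. One more application reaches any intermediate scale. The errors $k^{-1/8}=\eps^{1/160}$ are summable over dyadic scales. Hence the norms $\|R_{\eps,b_\eps}\|_*$ stay bounded, and $R_{\eps,b_\eps}$ converges at the rate \eqref{eq:rate} to a random Hilbert--Schmidt operator $R$.

The identities $R-R^*=2\mathrm iR^*R=2\mathrm iRR^*$ pass to the limit. Therefore $R=(H-\mathrm i)^{-1}\Pi$, where $\Pi$ is the orthogonal projection onto $(\ker R)^\perp$ and $H$ is self-adjoint on that subspace. To see that $\Pi=1$, take $\ka=k+\mathrm ik$ and $\eps=\eps_k$, and let $f$ be a unit vector in the range of $P_n$. By \eqref{eq:rate}, \eqref{eq:resolvent} and \eqref{eq:mult},
\[\E\langle f,-z(H-z)^{-1}\Pi f\rangle=-z\hat\Ga(n)+o(1)\to1\qquad\text{as }k\to\infty.\]
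By dominated convergence, the left side tends to $\E\|\Pi f\|_2^2$. So $\Pi=1$ almost surely. The second statement in \eqref{eq:as} follows from \eqref{eq:rate} and the Borel--Cantelli lemma.

For the lower bound, take $\ka=k^{-9/10}+\mathrm ik$ and $\eps=\eps_k$. Let $H^{(t)}$ and $z_t$ be the operator and the spectral parameter attached to $(t\si,tb_\eps)$, for $t\in[0,1]$. Then
\[\Re z_t=-k^2+O(k),\qquad\Im z_t=2k^{1/10}+o(1),\]
so these parameters are admissible. By \eqref{eq:N} and \eqref{eq:holder}, outside an event of probability $\mathrm e^{-k^c}$ we have $\|(H^{(t)}-z_t)^{-1}\|\leq CN\leq Ck^{-1/8}$. Since $\frac18>\frac1{10}$, the point $\Re z_t$ is then at distance at least $1$ from the spectrum of $H^{(t)}$.

The Lipschitz constant of $t\mapsto H^{(t)}-\Re z_t$ has moments that are polynomial in $k$. We take a union bound over a polynomially fine grid of values of $t$. With probability at least $1-k^{-2}$, the operator $H^{(t)}-\Re z_t$ is invertible for all $t\in[0,1]$. It is positive at $t=0$, and hence also at $t=1$. By Borel--Cantelli, this proves the first statement in \eqref{eq:as}.

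Finally, the spectrum of $R$ lies within $k^{-10}$ of that of the normal operator $(H_{\eps_k}-\mathrm i)^{-1}$. So for large $k$, $H$ has no spectrum in $[-4k^2,-3k^2]$. These intervals cover a half-line, and thus $H$ is bounded below.\qed

\subsection{Neighbouring Scales: Proof of Lemma \ref{lem:step}}

Take $\ka=k+\mathrm ik$. Primed objects refer to $(\eps',b')$, where for now $b'$ may be complex. Here $\eta=k$, so Proposition \ref{prop:green} gives $|N|_p\leq Ck^{-1/8}$ and $\mu\leq C$, and likewise with primes. Let $\mc D:=G-G'$.

\subsubsection{Step 1. Choice of $b'$}

We split the kernel \eqref{eq:K} as $K=K_1+K_2+K_3$, where
\[K_1:=K\mathbf 1_{\{w<k^4\}},\qquad K_2:=K_0\mathbf 1_{\{w\geq k^4,\ r<\pi/2\}}.\]
Near the antipode, $|M|\leq Ck$ and so $|K_0|\leq Ck^3$. With \eqref{eq:Kbounds}, this gives $|K_3(x,y)|_2\leq Cw^{5/2}\mathbf 1_{\{w\geq k^4\}}$. We will use the inequality
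\begin{equation}\label{eq:XY}
\|\E[XY]\|_\HS\leq C\int\E\big[|X(x,u)|\,\|Y_u\|_2\big]\d u,
\end{equation}
valid whenever $\E[XY]$ is zonal. It yields $\|\E[K_3G]\|_\HS\leq Ck^{-2-1/8}$.

Define the number $\beta:=\hat\Sigma(1)-\si^4\hat K_2(1)$. By \eqref{eq:Sigma} and \eqref{eq:Kbounds}, $|\beta-b|\leq C_1\log k$. By \eqref{eq:Sigma} and \eqref{eq:zonal}, the $n$th eigenvalue of $\Sigma-\si^4K_2-\beta$ is $O(k^{-7}n^2)$. The $n$th eigenvalue of $M_\beta:=(L-\ka^2+\beta)^{-1}$ is $O(1/(n^2+k^2))$. Multiplying \eqref{eq:dyson} by $M_\beta$, we obtain
\begin{equation}\label{eq:reduced}
\big\|\Ga-M_\beta(1+\si^4\E[K_1G])\big\|_\HS\leq Ck^{-4-1/8}.
\end{equation}
The same holds with primes.

The map $b'\mapsto\beta-(\beta'-b')$ is continuous, and it sends the complex disc $\{|b'-b|\leq2C_1\log k\}$ into itself. By Brouwer's theorem, we can choose $b'$ in this disc so that $\beta'=\beta$.

\subsubsection{Step 2. Bound on $\mc D$}

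Subtracting the two versions of \eqref{eq:reduced} gives
\[\|\E[\mc D]\|_\HS\leq Ck^{-2}\big(\|\E[K_1'\mc D]\|_\HS+\|\E[(K_1-K_1')G]\|_\HS\big)+Ck^{-4-1/8}.\]
By isotropy, $\E\|\mc D_u\|_2^2$ does not depend on $u$. So \eqref{eq:XY} and \eqref{eq:Kbounds} give $\|\E[K_1'\mc D]\|_\HS\leq C\|\mc D\|_*\log k$.

On the set $\{w<k^4\}$, moving points by $O(\eps)$ changes $w$ by a bounded factor. There we compare $K(x,y)$ with $\int_0^1G^s(x,y)^2G(x,y)\d s$, then this integral with its primed version, and then the latter with $K'(x,y)$. Each time we change one factor, estimate the difference in $L^2(\PP)$, and estimate the other two factors in $L^8(\PP)$. By \eqref{eq:fluct} and Lemma \ref{lem:reg},
\[|K_1(x,y)-K_1'(x,y)|_{4/3}\leq Cw^2\mathbf 1_{\{w<k^4\}}\,q(x,y),\qquad\|q\|_{L^2(S^2)}\leq\|\mc D\|_*+\eps^{1/2}.\]
We insert this into \eqref{eq:XY}, average over $x$, and apply Cauchy--Schwarz with $\iint_{\{w<k^4\}}w^4\leq Ck^4$. As $\eps^{1/2}=k^{-10}$, we find
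\[\|\E[(K_1-K_1')G]\|_\HS\leq C|N|_4\,k^2\big(\|\mc D\|_*+k^{-10}\big).\]
Altogether,
\begin{equation}\label{eq:ED}
\|\E[\mc D]\|_\HS\leq Ck^{-1/8}\|\mc D\|_*+Ck^{-4-1/8}.
\end{equation}

By \eqref{eq:DG}, the derivative of $\mc D(x,y)$ is
\[-\si\rho'(G_xG_y-G'_xG'_y)-\si(\rho-\rho')(G_xG_y).\]
The operators $\rho$ and $\rho'$ are averages of translations $u\mapsto ug$ with $r(1,g)\leq\eps$. Integrating the Poincar\'e inequality over $(x,y)$, we get
\[\|\mc D-\E[\mc D]\|_*^2\leq C\,\E\big[(N+N')^2\|\mc D\|_\HS^2\big]+C\sup_g\E\Big[N^2\!\int\|G_{ug}-G_u\|_2^2\d u\Big].\]
By \eqref{eq:N}, the event $\max\{N,N'\}\geq40k^{-1/8}$ contributes $O(k^{-20})$ to the right side. On its complement we use Lemma \ref{lem:reg}. The right side is thus at most $Ck^{-1/4}\|\mc D\|_*^2+Ck^{-20}$. Together with \eqref{eq:ED}, this gives
\begin{equation}\label{eq:D}
\|\mc D\|_*\leq Ck^{-4-1/8}.
\end{equation}

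\subsubsection{Step 3. Conclusion of Proof}

We have
\[G-G^*=2\mathrm i(\Im z)G^*G,\qquad G'-G'^*=2\mathrm i(\Im z-\Im b')G'^*G',\]
and $\|G\|,\|G'\|\leq Ck^{-2}$. Subtracting the two identities gives $|\Im b'|\,\|G'\|^2\leq C\|\mc D\|$. By \eqref{eq:mult}, $\E\|G'\|^2\geq|\hat\Ga'(1)|^2\geq ck^{-4}$. So \eqref{eq:D} implies $|\Im b'|\leq Ck^{-1/8}$.

By \eqref{eq:resolvent} and \eqref{eq:D},
\[\|R_{\eps',b'}-R_{\eps,b}\|_*\leq Ck^4\|\mc D\|_*\leq Ck^{-1/8}.\]
Replacing $b'$ by its real part changes $R_{\eps',b'}$ by at most $Ck^{-1/8}\|R_{\eps',b'}\|_*$ in the norm $\|\cdot\|_*$. This proves the lemma.\qed

\section{Closing of the Gaps}\label{sec:gaps}

We now prove Proposition \ref{prop:gaps}. For $k\in\mathbb N$ and $\Im\omega>0$, set
\[\nu_k:=\frac1{k^2}\sum_{\la\in\La}\delta_{(\la-k^2)/2k},\qquad
u_k(\omega):=\int\Im\frac1{x-\omega}\,\nu_k(\mathrm dx)=\frac2k\Tr\Im(H-k^2-2k\omega)^{-1}.\]
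Take $\eps=\eps_k$ and $\ka=k+\zeta$, where $\zeta$ is fixed and $\Im\zeta$ is large. Then
\[\frac{z-k^2}{2k}\to\omega(\zeta):=\zeta+\frac{\si^2}{8\pi}\cot\pi\zeta.\]
By \eqref{eq:mean} and \eqref{eq:M}, $\frac2k\E[\Tr\Im G]\to-\pi\Im\cot\pi\zeta$. By the Poincar\'e inequality, $\Var[\Tr\Im G]\leq C\E[N^4]\leq C$. We now use Borel--Cantelli, then \eqref{eq:as} and \eqref{eq:resolvent} to pass from $H_{\eps_k}$ to $H$, and then Harnack's inequality. This shows that $u_k(\omega(\zeta))\to-\pi\Im\cot\pi\zeta$ almost surely.

The functions $u_k$ are positive and harmonic. Almost surely, they converge on a countable dense subset of an open set. Hence they converge locally uniformly on the upper half-plane to $\Im m$, where $m$ is a deterministic Herglotz function. Consequently $\nu_k$ converges vaguely to the measure $\nu$ of $m$. We fix the free real constant in $m$ so that $m(\omega(\zeta))=-\pi\cot\pi\zeta$. By analytic continuation,
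\[m(\omega)=-\pi\cot\pi\Big(\omega+\frac{\si^2}{8\pi^2}m(\omega)\Big),\qquad\Im\omega>0.\]
This is the equation for the free convolution of the integer lattice with a semicircle law; compare \cite{Bia}. Differentiating it gives
\[m'=(\pi^2+m^2)\Big(1+\frac{\si^2}{8\pi^2}m'\Big).\]
If $\nu$ vanishes on an open interval, then $m$ extends analytically across it, with $m$ real and $m'\geq0$ there. On that interval $m'\geq\pi^2+\frac{\si^2}8m'$, which forces $\si^2<8$. So $\nu$ has full support when $\si^2\geq8$, and (1) follows.

For every $\si$ we have $\nu\neq0$, since $\Im m(\omega(\zeta))\to\pi$ as $\Im\zeta\to\infty$. Thus, almost surely, for all large $k$ there are at least $ck^2$ eigenvalues within $O(k)$ of $k^2$. Summing over $k\leq t^{-1/2}$ and using Fatou's lemma, we see that $T:=\Tr\mathrm e^{-tH}$ satisfies $\E[T]\geq ct^{-3/2}$ for small $t$. The constant mode of $\xi$ shifts the whole spectrum. Hence $T=\mathrm e^{-tg}Z$, where $g$ is a centered Gaussian of variance $\si^2/2\pi^2$ and $Z$ is independent of $g$. If $T$ is square integrable, then
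\[\Var[T]\geq\big(\mathrm e^{\si^2t^2/2\pi^2}-1\big)\E[T]^2\geq c/t.\]
Otherwise its variance is infinite by convention. This proves (2).\qed

\appendix

\section{Kernel Bounds and Gaussian Calculus}\label{sec:appendix}

\subsection{Kernels on the Sphere}

The spectral projections of $L$, and the eigenvalues of a zonal kernel $K$, are given by
\begin{equation}\label{eq:Pn}
P_n(x,y)=\frac{n\sin nr}{2\pi^2\sin r},\qquad\hat K(n)=\int K(x,y)\frac{\sin nr}{n\sin r}\d y.
\end{equation}
In particular $|P_n|\leq n\min\{n,w\}$. The function $\sin nr/(n\sin r)$ is an average of functions $\cos jr$ with $|j|<n$. So if $K$ is supported in $\{r\leq s\}$, then
\begin{equation}\label{eq:zonal}
|\hat K(n)|\leq\|K_x\|_1,\qquad|\hat K(n)-\hat K(1)|\leq\|K_x\|_1\min\{2,n^2s^2\}.
\end{equation}

Away from $r\in\{0,\pi\}$ we have $L(f(r)/\sin r)=-f''(r)/\sin r$. For admissible $\ka$, it follows that
\begin{equation}\label{eq:M}
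M(x,y)=\frac{\sin\ka(\pi-r)}{4\pi\sin r\,\sin\pi\ka}=\frac{\cos\ka r-\cot\pi\ka\,\sin\ka r}{4\pi\sin r},\qquad|M|\leq w\,\mathrm e^{-\eta r},
\end{equation}
and $|M|\leq Ck$ for $r\geq\pi/2$. Since $\Re\ka\geq0$,
\begin{equation}\label{eq:mn}
|\hat M(n)|=\frac1{|n^2-\ka^2|}\leq\frac C{(n+k)|n-\ka|}.
\end{equation}
Expanding in the $P_n$, and treating $n\leq4k$ and $n>4k$ separately, we get
\begin{equation}\label{eq:Mreg}
\|M\|_\HS^2=2\pi^2\|M_x\|_2^2\leq\frac C\eta,\qquad
\|M_x-M_y\|_2^2\leq C\sum_n\frac{\min\{1,n^2r^2\}}{|n-\ka|^2}\leq C(k^2r^2+r).
\end{equation}

The weight $w$ is comparable to the reciprocal of the distance in $S/\{\pm1\}$. Hence $w_x^\alpha$ is integrable for $\alpha<3$, and the usual composition rule for Riesz kernels gives
\begin{equation}\label{eq:conv}
\int w_x^\alpha w_y^\alpha\leq Cw(x,y)^{2\alpha-3},\qquad\tfrac32<\alpha<3.
\end{equation}
For $\alpha_1,\alpha_2,\alpha_3\in[0,1]$ with sum $\alpha$, we also have
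\begin{equation}\label{eq:triple}
\iint\ga(x,x')\ga(y,y')\,w(x,y')^{\alpha_1}w(y',x')^{\alpha_2}w(x',y)^{\alpha_3}\d x'\d y'\leq C\min\{w(x,y),\eps^{-1}\}^\alpha.
\end{equation}
Indeed, if $\sin r(x,y)\geq10\eps$, all three weights are comparable to $w(x,y)$. Otherwise, integrate first in $y'$ and then in $x'$, using H\"older's inequality and $\sup_{u,y}\int\ga_yw_u^2\leq C\eps^{-2}$.

\subsection{Changing the Spectral Parameter}

Let $R(z)$ and $R'(z)$ be the resolvents of two normal operators, possibly defined on closed subspaces and extended by zero. The resolvent identity gives
\[R(z)-R'(z)=\big(1+(z-z_0)R(z)\big)\big(R(z_0)-R'(z_0)\big)\big(1+(z-z_0)R'(z)\big).\]
With $\la$ ranging over both spectra and $\infty$, it follows that
\begin{equation}\label{eq:resolvent}
\|R(z)-R'(z)\|_\HS\leq\sup_\la\Big|\frac{\la-z_0}{\la-z}\Big|^2\,\|R(z_0)-R'(z_0)\|_\HS.
\end{equation}

\subsection{Gaussian Calculus}\label{sec:gauss}

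We use the following standard facts; see \cite{Bog,NP}. Let $F$ and $\tilde F$ be complex functionals of $\xi$ whose Malliavin derivatives, of the orders that appear, have all moments. Then
\begin{gather}
\E[\xi(v)F]=\E[D_vF],\label{eq:ibp}\\
|F-\E[F]|_p\leq C_p\big|\|DF\|_2\big|_p\qquad(p\geq2,\ C_2=1).\label{eq:poincare}
\end{gather}
Let $\xi'$ be an independent copy of $\xi$, and let $\xi^s:=s\xi+\sqrt{1-s^2}\,\xi'$. For $s\in[0,1]$,
\begin{equation}\label{eq:cov}
\E[F(\xi^s)\tilde F(\xi)]=\E[F]\,\E[\tilde F]+\int_0^s\E\Big[\int_S(DF)(\xi^t)\,(D\tilde F)(\xi)\Big]\d t.
\end{equation}
If $F$ is real and $|F(\xi+v)-F(\xi)|\leq\ell\|v\|_2$ for all $v\in L^2$, then
\begin{equation}\label{eq:conc}
\PP[F\geq\E[F]+s]\leq\mathrm e^{-s^2/2\ell^2},\qquad s>0.
\end{equation}
Iterating \eqref{eq:poincare} with $p=2$ gives
\begin{equation}\label{eq:iterated}
\Var[F]\leq\sum_{n=1}^3\|\E[D^nF]\|_2^2+\E\|D^4F\|_2^2.
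\end{equation}
Finally, $\E[D_v^nF]$ is the inner product of $F$ with the $n$th Wick power of $\xi(v)$. As $n\geq1$ varies and $v$ ranges over a dense subspace of $L^2(S;\mathbb R)$, these Wick powers span a dense subspace of the centered variables in $L^2(\PP)$. So a bounded sequence of centered variables converges weakly to zero as soon as each of these inner products tends to zero.

\end{document}
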